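\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}
\title{Transcendental singularities in the deformation spaces of complete varieties}
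\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy's Law says that every singularity of finite type over $\ZZ$ occurs on a deformation space, and Vakil asked whether any others occur. We construct, over any infinite field, a complete variety whose versal deformation ring is not algebraizable. We also construct a complete variety over $\overline{\mathbb F}_p$ whose deformation space over the Witt vectors is, up to a smooth factor, four concurrent lines with transcendental cross-ratio.
\end{abstract}
\maketitle

\section{Introduction}
Vakil proved that every singularity of finite type over $\ZZ$ appears, up to a smooth factor, on the deformation space of an algebraic variety~\cite{vakil}. This note concerns the converse.

Let $\kk$ be an infinite field. Let $W$ be either $\kk$ or, if $\kk$ is perfect of positive characteristic, its ring of Witt vectors. A proper $\kk$-scheme $X$ has a versal deformation ring $R_X$, which is a complete local $W$-algebra~\cite{schlessinger}. We call such an algebra $R$ \defi{algebraizable} if some $R[[t_1,\dots,t_m]]$ is $W$-isomorphic to the completion of a finite type $W$-algebra at a $\kk$-point. We say that $R$ \defi{comes from $\ZZ$} if the finite type algebra can be taken to be $O\otimes_{\ZZ}W$, with $O$ of finite type over $\ZZ$. In~\cite[\S1]{vakil}, Vakil asks for a non-pathological object, algebraic or not, whose deformation space is not equivalent to one of finite type over $\ZZ$. For algebraic varieties the question reads as follows.

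\begin{question}\label{question}
Does the versal deformation ring of every complete variety come from $\ZZ$? Is it at least algebraizable?
\end{question}

\noindent Both answers are yes when $X$ is projective and $H^2(X,\cO_X)=0$, because $R_X$ then agrees with a completed local ring of a Hilbert scheme up to a smooth factor. Deformation rings of isolated singularities are algebraizable by work of Artin and Elkik~\cite{artin,elkik}. Formal deformations of K3 surfaces and abelian varieties need not be algebraic, but their deformation rings are power series rings, so they say nothing about Question~\ref{question}.

We show that both answers are no in general. By an \defi{nc variety} we mean a geometrically integral $\kk$-scheme whose singularities are \'etale locally of the form $\{xy=0\}\times\AA^d$. Write
\[
J(q):=1/j(q)=q-744q^2+\cdots\in\ZZ[[q]],
\]
where $j$ is the elliptic modular function.

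\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $W=\kk$ be any infinite field. There is a complete nc variety $X$ over $\kk$ such that $R_X$ is not algebraizable.
\item Let $W$ be the ring of Witt vectors of $\kk=\overline{\mathbb F}_p$. There is a complete nc variety $X$ over $\kk$ with
\[
R_X\cong W[[x,y,t_1,\dots,t_m]]/\bigl(xy(y-x)(y-\lambda x)\bigr),
\]
where $\lambda=J(p)\in\ZZ_p$ is transcendental. This ring does not come from $\ZZ$.
\end{enumerate}
\end{thm}

Both parts follow from a version of Murphy's Law in which the equations may involve the modular function.

\begin{thm}\label{thm:murphy}
Let $f_1,\dots,f_r\in\ZZ[q,s,z_1,\dots,z_n]$ be polynomials whose constant terms vanish in $\kk$. There is a complete nc variety $X$ over $\kk$, with smooth projective normalization, such that for some $m$
\[
R_X\cong W[[q,z_1,\dots,z_n,t_1,\dots,t_m]]/\bigl(f_1(q,J(q),z),\dots,f_r(q,J(q),z)\bigr).
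\]
\end{thm}

Here is an outline of the construction. A nodal cubic deforms to the Tate curve $\GG_m/q^{\ZZ}$, and $J(q)$ is a rational function of the coefficients of the deformed cubic. The point is to make $q$ itself an algebraic modulus as well. To do so, we twist the nodal cubic by a nontrivial $\GG_m$-torsor on a rational surface. The resulting threefold $H$ is a relative of the degenerate Hopf surfaces of Kodaira~\cite{kodaira}. It contains a triangle of curves that deforms along with $H$ exactly when a certain cross-ratio equals $q$. We then impose the equations $f_i$ with a diagram of points and lines, as in Mn\"ev's theorem~\cite{mnev,leevakil}. Following~\cite{vakil}, we blow up to pass from a configuration to a single variety. The singularity used for Theorem~\ref{thm:main}(a) is a variant of Whitney's non-algebraic analytic germ~\cite{whitney}.

The varieties we construct are singular and are not projective. We do not settle Question~\ref{question} for smooth projective varieties.

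In \S\ref{sec:functors} we reduce the problem to deformations of configurations of subschemes. Theorem~\ref{thm:murphy} is proved in \S\ref{sec:tate}, and Theorem~\ref{thm:main} is deduced from it in \S\ref{sec:transcendence}.

\section{Deformation functors and blow-ups}\label{sec:functors}
The letter $A$ always denotes an Artin local $W$-algebra with residue field $\kk$, and a subscript $A$ denotes a flat deformation over $A$. We write $\Def_X$ for the functor of isomorphism classes of deformations of $X$. We use the following standard facts.
\begin{enumerate}[(D1)]
\item A morphism of flat $A$-schemes of finite type is flat, a closed immersion, a regular immersion, or an isomorphism if its closed fiber is. The blow-up of a regular immersion of flat $A$-schemes is flat over $A$ and commutes with base change in $A$.
\item If $V$ is proper and $H^0(V,\cO_V)=\kk$, then $H^0(V_A,\cO_{V_A})=A$. Hence an $A$-morphism out of $V_A$ that is constant on $V$ factors through $\Spec A$.
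\item Let $f\colon V\to V'$ satisfy $f_*\cO_V=\cO_{V'}$ and $R^1f_*\cO_V=0$. Then $V'_A:=(|V'|,f_*\cO_{V_A})$ is a deformation of $V'$ (cf.~\cite[\S1]{wahl}). A morphism out of $V_A$ whose closed fiber factors through $V'$ factors through $V'_A$.
\end{enumerate}
A \defi{frame} in $\PP^n$ is a list of $n+2$ points in linearly general position.

\begin{lemma}\label{lem:product}
Let $Y$ be a proper $\kk$-scheme.
\begin{enumerate}[\rm(a)]
\item Fix a frame $p_0,\dots,p_{n+1}\in\PP^n(W)$. Consider a deformation of $Y\times\PP^n$ together with its subschemes $Y\times p_i$, and let $Y_A$ be given by {\rm(D3)}. The deformation is uniquely isomorphic over $Y_A$ to $Y_A\times\PP^n$ with the subschemes $Y_A\times p_i$.
\item Let $V\subseteq Y$ be closed with $H^0(V,\cO_V)=\kk$, and let $\Lambda\subseteq\PP^n$ be a linear subspace. Every deformation of $V\times\Lambda$ inside $Y_A\times\PP^n$ has the form $V_A\times_A\Lambda_A$.
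\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (D1), the deformation is flat over $Y_A$ and the marked subschemes are sections. Since $H^1(\PP^n,T_{\PP^n})=0$, it is a trivial $\PP^n$-bundle over each affine open subset of $Y_A$. Exactly one trivialization takes the sections to the $p_i$, so these trivializations glue.

(b) Let $N$ be the deformation. By (D3) and (D1), $N\to Y_A$ factors through a deformation $V_A\subseteq Y_A$, and $N$ is flat over $V_A$. So $N$ is classified by a morphism from $V_A$ to a Grassmannian, which is constant by (D2).
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $Z\subset Y$ be a regular immersion of proper $\kk$-schemes, everywhere of codimension at least $2$.
\begin{enumerate}[\rm(a)]
\item Blowing up is an equivalence between deformations of the pair $(Y,Z)$ and deformations of $\Bl_ZY$.
\item Let $\Gamma$ be a smooth proper subscheme of the smooth locus of $Y$, with no isolated points. Assume that $\Gamma\cap Z$ is a finite set of reduced $\kk$-points at which $Z$ is smooth. Then deformations of the strict transform $\widetilde\Gamma$ inside $\Bl_{Z_A}Y_A$ correspond bijectively to deformations $\Gamma_A\subset Y_A$ for which $\Gamma_A\cap Z_A$ is flat over $A$.
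\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $X=\Bl_ZY$ and let $X_A$ be a deformation. The exceptional divisor $D$ is a projective bundle over $Z$ of positive relative dimension, and its normal bundle $\cO(-1)$ has no cohomology. So $D$ extends uniquely to a relative Cartier divisor $D_A\subset X_A$. We may apply (D3) to $D\to Z$ and, by \cite[VII, 3.5]{sga6}, to $X\to Y$. This gives a map $Z_A\to Y_A$, which is a closed immersion by (D1).

The ideal of $Z_A$ pulls back into the ideal of $D_A$. It generates that ideal, because it does so on the closed fiber. We obtain a map $X_A\to\Bl_{Z_A}Y_A$, and it is an isomorphism by (D1). Conversely, if $X_A$ is the blow-up of a deformed pair, then (D3) and (D1) show that this procedure returns the pair.

(b) If $\Gamma_A\cap Z_A$ is flat, then it is a disjoint union of sections. The blow-up of $\Gamma_A$ along them is a deformation of $\widetilde\Gamma$ in $\Bl_{Z_A}Y_A$.

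Conversely, let $N$ be a deformation of $\widetilde\Gamma$. By (D3) and (D1), it blows down to a deformation $\Gamma_A\subset Y_A$. Each connected component of $N\cap D_A$ is a flat deformation of a projective space, so by (D2) it maps to a section of $\Gamma_A\cap Z_A$. Since $\Gamma\cap Z$ consists of reduced $\kk$-points, each component of $\Gamma_A\cap Z_A$ is a closed subscheme of $\Spec A$. Having a section, it equals $\Spec A$. The ideal of $\Gamma_A\cap Z_A$ becomes invertible on $N$, so $N$ maps to the strict transform of $\Gamma_A$. The two are equal by (D1).
\end{proof}

Now let $Y$ be a complete variety of dimension at least $2$. A \defi{configuration} $\cC$ on $Y$ consists of the following finite data:
\begin{itemize}
\item regularly embedded closed subschemes $Z_j\subsetneq Y$ with $H^0(Z_j,\cO_{Z_j})=\kk$;
\item smooth $\kk$-points $y_i$ of $Y$, called \defi{marked points};
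\item a set $\cI$ of pairs $(i,j)$ such that $y_i$ is a smooth point of $Z_j$.
\end{itemize}
We assume that $|\cI|\geq 3$, that every $j$ occurs in a pair, and that every $i$ occurs in at least two. The lists may have repetitions, and $\cI$ need not contain all the incidences that happen to hold. We let $\Def_\cC$ be the functor of deformations of $Y$, the $Z_j$ and the $y_i$ such that $y_{i,A}\subseteq Z_{j,A}$ for all $(i,j)\in\cI$.

\begin{prop}\label{prop:config}
For every configuration $\cC$ there are a complete variety $X$ and a smooth morphism of functors $\Def_X\to\Def_\cC$.
\end{prop}

\begin{proof}
Let $\PP^M$ be the projective space with coordinate points $e_{ij}$ indexed by $\cI$. Let $\Lambda_j$ be the span of the $e_{ij}$ with $j$ fixed, and $\Gamma_i$ the span of the $e_{ij}$ with $i$ fixed. The $\Lambda_j$ are pairwise disjoint, and so are the $\Gamma_i$. The intersection $\Gamma_i\cap\Lambda_j$ is $e_{ij}$ if $(i,j)\in\cI$ and is empty otherwise. As $\kk$ is infinite, there is a frame $p_0,\dots,p_{M+1}$ avoiding all of these subspaces. Inside $Y\times\PP^M$ put
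\[
Z=\bigsqcup_j (Z_j\times\Lambda_j)\ \sqcup\ \bigsqcup_\alpha (Y\times p_\alpha),
\qquad
\Gamma=\bigsqcup_i (y_i\times\Gamma_i).
\]
Let $X$ be obtained by blowing up $Z$ and then the strict transform of $\Gamma$.

By Lemma~\ref{lem:blowup}, a deformation of $X$ is a deformation of the triple $(Y\times\PP^M,Z,\Gamma)$ in which $Z_A\cap\Gamma_A$ is flat. By Lemma~\ref{lem:product}, a deformation of the triple consists of $Y_A$, subschemes $Z_{j,A}$ and $y_{i,A}$ of $Y_A$, and linear subspaces $\Lambda_{j,A}$ and $\Gamma_{i,A}$ of $\PP^M_A$. The component of $Z_A\cap\Gamma_A$ indexed by $(i,j)$ is
\[
(Z_{j,A}\cap y_{i,A})\times_A(\Lambda_{j,A}\cap\Gamma_{i,A}).
\]
Both factors are closed subschemes of $\Spec A$. So the product is flat exactly when $y_{i,A}\subseteq Z_{j,A}$ and the two linear spaces meet in a section $e_{ij,A}$. These sections span the linear spaces, and they may be arbitrary lifts of the $e_{ij}$. Thus $\Def_X$ is the product of $\Def_\cC$ with the smooth functor of lifts of the points $e_{ij}$.
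\end{proof}

\section{Bundles of Tate curves}\label{sec:tate}
We use affine coordinates $(v,w)=(v:w:1)$ on $\PP^2$, and we let $C$ be the nodal cubic $w^2+vw=v^3$. For $q\in\fm_A$, the Tate curve $T_q$ is a deformation of $C$ over $A$ with the following properties~\cite[VII]{dr}.
\begin{enumerate}[(T1)]
\item Its smooth locus is $\GG_{m,A}$, with coordinate $u$. The group law extends to an action of $\GG_m$ on $T_q$.
\item There is an \'etale map $\Spec A[x,y]/(xy-q)\to T_q$, given by $u=x$ where $x$ is invertible and by $u=1/y$ where $y$ is invertible.
\item Every Weierstrass equation for $T_q$ satisfies $\Delta=J(q)c_4^3$.
\end{enumerate}
The choice of origin in (T3) does not matter, by (T1). For a fixed origin, any two Weierstrass equations differ by one of the usual changes of variables~\cite{formulaire}.

Let $\beta\colon B\to\PP^2_W$ be the blow-up of a frame consisting of $(0,0)$, $(1:0:0)$, and two points whose reductions lie off the lines $w=0$, $v=0$ and $v=1$. Let $E$ and $E'$ be the exceptional curves over $(0,0)$ and $(1:0:0)$. The closed fiber $B_\kk$ is a del Pezzo surface of degree $5$, so its tangent bundle has no cohomology.

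Choose an open cover of $B$ by sets $U_\alpha$ on which $E-E'$ has a local equation $g_\alpha$. Let $u_\alpha$ denote the coordinate of (T1) on $U_\alpha\times T_q$. Using the action of $\GG_m$, glue these schemes by the rule $u_\alpha=(g_{\alpha'}/g_\alpha)u_{\alpha'}$. This gives a bundle
\[
\pi\colon H_q\to B_A
\]
with fiber $T_q$. We write $u$ for the fiber coordinate that belongs to the local equation $1$ on $B\setminus(E\cup E')$, and $u/g$ for the one that belongs to a local equation $g$. The closed fiber of $H_q$ is a complete nc threefold $H$. Its normalization $\nu\colon\widetilde H\to H$ is a $\PP^1$-bundle over $B_\kk$, and its singular locus $\Sigma$ is isomorphic to $B_\kk$.

\begin{lemma}\label{lem:H}
Every deformation of $H$ over $A$ is isomorphic to $H_q$ for some $q\in\fm_A$.
\end{lemma}

\begin{proof}
We compute first order deformations, writing $B$ for $B_\kk$. Tensoring the sequence
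\[
0\to\cO_H\to\nu_*\cO_{\widetilde H}\to\cO_\Sigma\to0
\]
with $\pi^*T_B$ shows that $\pi^*T_B$ has no cohomology. Therefore $\Ext^1(\Omega_H,\cO_H)=\Ext^1(\Omega_{H/B},\cO_H)$. The sheaf $\mathcal Hom(\Omega_{H/B},\cO_H)$ is $\nu_*\cO_{\widetilde H}\cdot u\partial_u$, and its $H^1$ vanishes. So $\Ext^1(\Omega_H,\cO_H)$ injects into the space of global sections of $\mathcal Ext^1(\Omega_{H/B},\cO_H)$, which is a line bundle on $\Sigma$.

By (T2), the family $H_q$ over $\kk[q]/(q^2)$ gives a nowhere vanishing section of this line bundle. Hence it spans the first order deformations. Thus the map from the functor of points of $W[[q]]$ to $\Def_H$ is surjective on tangent spaces. Its source is smooth, so the map is smooth, and in particular it is surjective.
\end{proof}

Next we study sections of $\pi$ that pass through $\Sigma$. Let $\varepsilon,t\in\fm_A$, put $v'=v+\varepsilon w$, and let $L\subset B_A$ be the total transform of the line $v'=t$. The closed fiber of $L$ is the union of $E$ and the strict transform of $v=0$. With $\xi=v'/w$, the curve $L$ is covered by
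\[
L^0=\Spec A[\xi,w]/(\xi w-t),\qquad L^+=\Spec A[1/w],\qquad L^-=\Spec A[1/\xi].
\]
Over these three charts we use the fiber coordinates $u/w$, $u$ and $u/v'$ respectively. Suppose that $c,c'\in1+\fm_A$ satisfy
\begin{equation}\label{eqn:node}
c't=cq.
\end{equation}
Define a section $\sigma(c,c')$ of $H_q$ over $L$ by
\[
(x,y)=(c'\xi,\,w/c)\ \text{ on }L^0,\qquad u=c\ \text{ on }L^+,\qquad u/v'=c'\ \text{ on }L^-.
\]
The first formula refers to the chart (T2), and \eqref{eqn:node} says that $xy=q$. The formulas agree on overlaps, since $1/y=c/w$ on $L^0\cap L^+$ and $x=\xi c'$ on $L^0\cap L^-$.

\begin{lemma}\label{lem:section}
Every section of $H_q$ over $L$ whose closed fiber is $\sigma(1,1)$ equals $\sigma(c,c')$ for some $c,c'$ satisfying \eqref{eqn:node}.
\end{lemma}

\begin{proof}
By induction on the length of $A$, we may assume that this holds modulo an ideal $I$ with $\fm_AI=0$. Lift the constants $c,c'$ to $A$. Since the chart (T2) is \'etale, the section factors through it on $L^0$, with
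\[
x=c'\xi+\alpha,\qquad y=w/c+\alpha',\qquad \alpha,\alpha'\in I\otimes_\kk\kk[\xi,w]/(\xi w).
\]
Then $q=xy=c't/c+w\alpha+\xi\alpha'$. Comparing coefficients of positive powers of $w$ and of $\xi$ gives $w\alpha=\xi\alpha'=0$. So $\alpha\in\xi I[\xi]$ and $\alpha'\in wI[w]$.

On $L^0\cap L^-$, the function $x/\xi=c'+\alpha/\xi$ is the value of the fiber coordinate $u/v'$. It therefore extends to $L^-$. Being a polynomial both in $\xi$ and in $1/\xi$, it is constant. Similarly $y/w$ is the value of $1/u$, so it extends to $L^+$ and is constant. We take these two constants as the new values of $c'$ and $1/c$, and then $xy=q$ gives \eqref{eqn:node}.
\end{proof}

We single out three curves in $H$:
\begin{itemize}
\item $S_0$ is the section $u=v$ over the strict transform $L_0$ of the line $w=0$;
\item $S_1$ is the section $u=1$ over the line $v=1$;
\item $S_2$ is the section $\sigma(1,1)$ over the total transform of the line $v=0$.
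\end{itemize}
The divisor of $v$ on $L_0$ is the restriction of $E-E'$. So each coordinate $u/g=v/g$ is a unit, and $S_0$ lies in the smooth locus of $H$. The three curves meet pairwise at smooth points of $H$. The next proposition is the key step.

\begin{prop}\label{prop:triangle}
Deformations of $S_0,S_1,S_2$ inside $H_q$ which meet pairwise in $A$-points correspond bijectively to tuples
\[
(\varepsilon_1,\varepsilon_2,t_1,c_0)\in\fm_A\times\fm_A\times(1+\fm_A)\times(1+\fm_A).
\]
The deformed curves are sections over $L_0$ and over the total transforms of the lines
\[
v+\varepsilon_1w=t_1\qquad\text{and}\qquad v+\varepsilon_2w=qt_1.
\]
\end{prop}

\begin{proof}
By (D1), each deformed curve is a section over a deformation of its image in $B_\kk$. The curve $L_0$ is a $(-1)$-curve, so it deforms uniquely. Since $H^1(B_\kk,\cO)=0$, the other two images deform within $|\beta^*\cO(1)|$. They are thus total transforms of lines $v+\varepsilon_iw=t_i$, with $t_1\in1+\fm_A$ and $t_2\in\fm_A$.

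Units on $\PP^1_A$ are constant, so the first two sections are $u=c_0v$ and $u=c_1$ with $c_0,c_1\in1+\fm_A$. By Lemma~\ref{lem:section}, the third is $\sigma(c,c')$ with $c't_2=cq$.

The first two sections meet exactly when $c_1=c_0t_1$. The second and third base curves cross in the chart $L^+$, so those sections meet exactly when $c=c_1$. The first and third base curves cross in $L^-$, and $v'=v$ on $L_0$, so those sections meet exactly when $c'=c_0$. These conditions determine $c_1$, $c$ and $c'$, and they turn $c't_2=cq$ into $t_2=qt_1$.
\end{proof}

We also need a weak form of Mn\"ev's theorem. A \defi{diagram} is a finite list of points and lines in $\PP^2_\kk$, possibly with repetitions, together with a chosen set of incidences among them. We require its first four points to be the frame $(0,0)$, $(1:0:0)$, $(0:1:0)$, $(1,1)$. A deformation of a diagram must fix this frame and preserve the chosen incidences.

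\begin{lemma}[von Staudt]\label{lem:staudt}
Let $V\subseteq\AA^N_\ZZ$ be a closed subscheme and let $\bar a\in V(\kk)$. There is a diagram whose deformations over $A$ correspond naturally and bijectively to the points $a\in V(A)$ lifting $\bar a$. The deformation attached to $a$ includes the points $(1,0)$, $(a_i,0)$ and $(a_i,a_j)$.
\end{lemma}

\begin{proof}
Suppose that we add to a diagram the line through two points that are distinct over $\kk$, together with the two defining incidences. This does not change its deformations. The same holds for the intersection point of two distinct lines.

From the frame, such steps produce the axes, the line at infinity, the lines $w=v$ and $v=1$, and the points $(1,0)$ and $(1:1:0)$. Add the points $(\bar a_i,0)$, required only to lie on the axis $w=0$. Using horizontal lines, vertical lines and the diagonal, we can pass from points $(a,0)$ and $(b,0)$ to $(a,b)$, and back. The line joining $(0,b)$ to $(1:1:0)$ meets $v=a$ at $(a,a+b)$. The line joining $(0,0)$ to $(1,a)$ meets $v=b$ at $(b,ab)$. None of these steps degenerates for any values of $a$ and $b$. So we can construct $(g(a),0)$ for any polynomial $g$ with nonnegative integer coefficients. Finally, write each equation of $V$ as $g=g'$ with two such polynomials, and require $(g(a),0)$ to lie on the line $v=g'(a)$.
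\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:murphy}]
Put $R=W[[q,z]]/(f_i(q,J(q),z))$, and let $h_R$ be its functor of points. Let $V$ be the affine $\ZZ$-scheme with coordinates
\[
Q,\ s,\ z_1,\dots,z_n,\quad a_1,a_2,a_3,a_4,a_6,\quad v_1,w_1,\dots,v_{10},w_{10}
\]
and the following equations: $f_i(Q,s,z)=0$ for all $i$; the Weierstrass cubic with coefficients $a_1,\dots,a_6$ satisfies $\Delta=sc_4^3$; and this cubic contains each point $(v_i,w_i)$. Choose a $\kk$-point of $V$ at which $Q$, $s$ and $z$ vanish, the cubic is $C$, and the $(v_i,w_i)$ are distinct smooth points. Take the diagram given by Lemma~\ref{lem:staudt}.

\smallskip\noindent\emph{The configuration.} We define $\cC$ on $Y=H\times\PP^2$ in three parts.
\begin{enumerate}[(i)]
\item Take $H\times p$ and $H\times\ell$ for each point $p$ and line $\ell$ of the diagram. Fix a smooth $\kk$-point $h$ of $H$. For each chosen incidence $p\in\ell$, mark $(h,p)$ and require it to lie on these two subschemes.
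\item Take the graph $Z_C$ of an isomorphism from a fiber of $\pi$ onto $C\subset\PP^2$. For $i=1,\dots,10$, require a marked point to lie on $Z_C$ and on $H\times(v_i,w_i)$.
\item Take the graph $Z_0$ of $\beta\pi\colon S_0\to\PP^2$, and the products of $\PP^2$ with $S_1$, $S_2$, $\pi^{-1}(E)$ and $\pi^{-1}(E')$. For each row below, require a marked point to lie on the subschemes in that row:
\[
\begin{array}{lll}
Z_0,&\pi^{-1}(E)\times\PP^2,& H\times(0,0);\\
Z_0,&\pi^{-1}(E')\times\PP^2,& H\times(1:0:0);\\
Z_0,&S_1\times\PP^2,& H\times(1,0);\\
Z_0,&S_2\times\PP^2,& H\times(Q,0);\\
S_1\times\PP^2,&S_2\times\PP^2.&
\end{array}
\]
\end{enumerate}
All of these subschemes are geometrically reduced and geometrically connected. They are smooth away from the singular locus of $Y$, and the marked points avoid that locus. Let $N=\{xy=0\}$. \'Etale locally at a singular point of $Y$, each subscheme through that point has the form $N\times\AA^e\subset N\times\AA^4$. For $Z_C$ and $S_2\times\PP^2$, this holds because $Z_C$ and $S_2$ are locally graphs of maps from $N$ to an affine space. For the others it is clear. In particular they are regularly embedded, so $\cC$ is a configuration.

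Let $X$ be the variety built in the proof of Proposition~\ref{prop:config}. The local description shows that $X$ is an nc variety. Its normalization is obtained from $\widetilde H\times\PP^2\times\PP^M$ by blowing up smooth centers, so it is smooth and projective.

\smallskip\noindent\emph{A morphism $\Def_\cC\to h_R$.} Consider a deformation of $\cC$ over $A$. By Lemmas~\ref{lem:product}(a) and~\ref{lem:H}, we may identify $Y_A$ with $H_q\times\PP^2$, with the frame of the diagram constant. By Lemma~\ref{lem:product}(b), the subschemes that are products deform as products. So part (i) amounts to an $A$-point $(Q,s,z,\dots)$ of $V$, together with arbitrary lifts of $h$. This point of $V$ depends only on the isomorphism class of the deformation.

By (D1) and (D2), the deformation of $Z_C$ is the graph of an embedding of a fiber of $H_q\to B_A$ as a plane cubic. This cubic contains the ten sections $(v_i,w_i)$. By B\'ezout's theorem, the ten points impose nine independent conditions on cubics over $\kk$. The cubic forms over $A$ vanishing on the sections therefore lie in a direct summand of rank one, and the Weierstrass form spans this summand. Thus part (ii) amounts to a point of $B(A)$ and an isomorphism of the fiber $T_q$ over it with the Weierstrass cubic, both lifting the given ones. As $c_4$ is a unit, (T3) gives
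\[
s=J(q).
\]

The divisors $\pi^{-1}(E)$ and $\pi^{-1}(E')$ deform uniquely, because their normal bundles have no sections. By (D1), the deformation of $Z_0$ is the graph of a degree one map $\phi\colon S_{0,A}\to\PP^2_A$. The last three rows of (iii) force the curves $S_{i,A}$ to meet pairwise in $A$-points, so these curves are described by Proposition~\ref{prop:triangle}. Use $v$ as a coordinate on $S_{0,A}$. The first three rows say that $\phi$ sends $0,\infty,t_1$ to $(0,0)$, $(1:0:0)$, $(1,0)$. Hence $\phi(v)=(v/t_1,0)$. The curve $S_{2,A}$ meets $S_{0,A}$ at $v=qt_1$, so the fourth row says that
\[
Q=q.
\]
Given this equality, part (iii) amounts to a free choice of $(\varepsilon_1,\varepsilon_2,t_1,c_0)$ and of the $\PP^2$-coordinate of the last marked point.

It follows that $f_i(Q,J(Q),z)=0$ for all $i$. So $(Q,z)$ defines a morphism $\Def_\cC\to h_R$.

\smallskip\noindent\emph{Smoothness.} Let $A'\to A$ be surjective. Suppose we have a deformation of $\cC$ over $A$, described as above, and a lift $(q',z')\in h_R(A')$ of its image. Lift $H_q$ to $H_{q'}$, and lift the point of $B$ and the origin of the fiber in (ii). Choose any Weierstrass coordinates on the lifted fiber. Over $A$ they differ from the given ones by a change of variables. After lifting this change of variables, we may assume that they extend the given ones. The ten sections lie in the smooth locus of the cubic, so they lift as well.

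By (T3), these data together with $(Q,s,z)=(q',J(q'),z')$ form an $A'$-point of $V$, and hence give a lift of the diagram. The remaining data in (i) and (iii) are free, so they also lift. Thus $\Def_\cC\to h_R$ is smooth.

By Proposition~\ref{prop:config}, the composite $h_{R_X}\to\Def_X\to\Def_\cC\to h_R$ is smooth. By \cite[Proposition~2.5]{schlessinger}, $R_X$ is a power series ring over $R$.
\end{proof}

\section{Transcendental cross-ratios}\label{sec:transcendence}
We use two transcendence results.
\begin{enumerate}[(J1)]
\item The series $J(q)$ is transcendental over $\kk(q)$ for every field $\kk$. It is enough to know this for prime fields. In characteristic zero it is classical, since the unit circle is a natural boundary for $j$. In positive characteristic it is a theorem of Voloch~\cite{voloch}.
\item If $q$ is an algebraic $p$-adic number with $0<|q|<1$, then $J(q)$ is transcendental. This is the Mahler--Manin conjecture, proved by Barr\'e-Sirieix, Diaz, Gramain and Philibert~\cite{bdgp}.
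\end{enumerate}

We also use the following observation. Let $O\to R$ be a regular homomorphism of Noetherian rings. Let $\fP\subset R$ be a prime such that $R_\fP$ is reduced, one-dimensional and not regular, and let $\fp\subset O$ be its contraction. Then $O_\fp$ is reduced, is not regular, and has dimension at most one, so its dimension is one. The closed fiber of $O_\fp\to R_\fP$ is then regular of dimension zero, so $\fp R_\fP=\fP R_\fP$. By flatness, the tangent cones satisfy
\begin{equation}\label{eqn:cone}
\gr R_\fP\cong(\gr O_\fp)\otimes_{\kappa(\fp)}\kappa(\fP).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Theorem~\ref{thm:murphy}, there is an $X$ whose deformation ring is
\[
R=\kk[[q,x,y,t_1,\dots,t_m]]/\bigl(xy(y-x)(y-qx)(y-J(q)x)\bigr).
\]
Suppose that $R$ is algebraizable. After increasing $m$, it is the completion of the local ring $O$ of a finite type $\kk$-scheme at a $\kk$-point. The map $O\to R$ is regular because $O$ is excellent. Take $\fP=(x,y)$ and put $K=\kappa(\fp)$. Since $\dim O=m+2$ and $\fp$ has height one, $K$ has transcendence degree at most $m+1$ over $\kk$.

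The field $\kappa(\fP)$ is the fraction field of $\kk[[q,t]]$. By (J1), the tangent cone of $R_\fP$ consists of five distinct lines in a plane, with slopes $\infty,0,1,q,J(q)$. By \eqref{eqn:cone}, a linear change of coordinates takes them to the zero set of a binary form over $K$. So the cross-ratios $q$ and $J(q)$ are algebraic over $K$.

Choose $t_i'\in O$ congruent to $t_i$ modulo the square of the maximal ideal of $R$. Then $R/\fP=\kk[[q,t_1',\dots,t_m']]$, so the images of the $t_i'$ are algebraically independent over $\kk((q))$. By (J1), the $m+2$ elements $q,J(q),t_1',\dots,t_m'$ of $\kappa(\fP)$ are algebraically independent over $\kk$. They are all algebraic over $K$, which is a contradiction.

(b) Apply Theorem~\ref{thm:murphy} to the polynomials $q-p$ and $xy(y-x)(y-sx)$. This gives the stated ring $R$, and $\lambda=J(p)$ is transcendental by (J2). Suppose that, after increasing $m$, the ring $R$ is a completed local ring of $O\otimes_\ZZ W$ with $O$ of finite type over $\ZZ$. The map $O\to R$ is regular, because $\ZZ\to W$ is regular and $O\otimes_\ZZ W$ is excellent.

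Again take $\fP=(x,y)$ and $K=\kappa(\fp)$. By \eqref{eqn:cone}, the four lines are defined by a binary quartic over $K$. Their projective invariant
\[
\theta=\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}
\]
therefore lies in $K$. It also lies in the fraction field $F$ of $W$, and it is transcendental over $\QQ$.

Since $R$ is flat over $O\otimes_\ZZ W$, the field $\kappa(\fP)=(R/\fp R)_\fP$ is flat over $K\otimes_\QQ F$. The latter ring is flat over $\QQ[\theta]\otimes_\QQ F$, which is a polynomial ring over $F$. So the nonzero polynomial $\theta\otimes1-1\otimes\theta$ is a nonzerodivisor on $\kappa(\fP)$. But it maps to zero in $\kappa(\fP)$. This contradiction shows that $R$ does not come from $\ZZ$.
\end{proof}

\end{document}
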